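# The mixing inequality for mutual information characterizes Gaussian channels, and fails by at most a factor 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kireeva and Mourrat asked whether one observation through each of two channels is at least as informative as the average of two observations through either one. They proved this for Gaussian channels and gave Bernoulli counterexamples. We prove the converse of their Gaussian result: every channel that is not Gaussian, up to equivalence and a noiseless component, violates the inequality against some Gaussian channel for some prior. We also determine the exact range of the three informations involved; the worst violation is by a factor 4/3. Finally, we make their non-concavity result for the sparse stochastic block model global, extend it to the case where the graph is observed, and answer two questions they left open.

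## 1. Introduction

A signal $S$ takes values in $[k]=\{1,\dots,k\}$ and has law $w$, the prior. A *channel* is a family $P=(P_s)_{s\in[k]}$ of probability measures on a common space. The product $PQ=(P_s\otimes Q_s)_s$ describes conditionally independent observations, and $P^r$ is the $r$-fold product. We write $I_w(P)$, or $I(P)$, for the mutual information in nats between $S$ and the output. A *Gaussian channel* has output $f(S)+W$, where $f:[k]\to\mathbb R^d$ and $W$ is an independent standard Gaussian vector.

We study the **mixing inequality**
$$I_w(P^2)+I_w(Q^2)\le 2I_w(PQ).\tag{M}$$

### Previous results

Kireeva and Mourrat [KM] proved the following (we use the numbering of the arXiv version).

* (M) holds for any two Gaussian channels and any prior (Proposition 2.1, based on [La, PP]).
* (M) fails for a fair bit and certain Bernoulli channels, including a family with small success probabilities (Proposition 2.3). From numerical evidence, they suggested that it fails for all nontrivial mirror-image pairs of Bernoulli channels.
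* The mutual information of the enriched sparse block model of [DM1] is not concave (Proposition 4.1). This is shown for a fair prior, with no graph observed, through the Hessian at the origin.
* For Gaussian channels, the matrix of pairwise informations between outputs is positive semidefinite to leading order at low signal-to-noise ratio (Proposition 3.1). They left open whether it is always positive semidefinite.

The non-concavity is used in [DM1, DM2] to rule out a Hopf formula for the limit mutual information. I know of no later strengthening of these results.

### Which channels fail

Two channels are *equivalent* if the posterior under the uniform prior has the same law for both. This is Blackwell equivalence [To]. An *extended Gaussian channel* has output $(g(S),f(S)+W)$ for some function $g$; that is, some coordinates may have infinite signal-to-noise ratio.

**Theorem 1.** *For a channel $P$ on a finite alphabet, the following are equivalent.*

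1. *The pair $(P,G)$ satisfies (M) for every Gaussian channel $G$ and every prior.*
2. *$P$ is equivalent to an extended Gaussian channel.*

*Moreover, any two extended Gaussian channels satisfy (M) for every prior.*

So, up to equivalence, the extended Gaussian channels form the largest class to which [KM, Proposition 2.1] extends. No regularity of $P$ is assumed.

**Corollary 2.** *Let $\nu$ be a probability density on $\mathbb R$ with finite Fisher information, meaning that $\sqrt\nu$ is locally absolutely continuous with derivative in $L^2$. Consider all channels $f(S)+\xi$, in all dimensions, where $\xi$ has i.i.d. coordinates of density $\nu$. Then (M) holds for all finitely supported signals and all pairs of such channels if and only if $\nu$ is Gaussian.*

### How large the failure can be

For a probability vector $\lambda=(\lambda_1,\dots,\lambda_n)$, put
$$c_\lambda=1-\prod_j(1-\lambda_j)>1-1/e.$$
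Let $R\subseteq[n]$ contain each $j$ independently with probability $\lambda_j$. For $M\in[0,\infty)^n$, put $\underline U(M)=\mathbb E\max_{j\in R}M_j$, with $\max\emptyset=0$.

**Theorem 3.** *(a) Fix positive integers $m_1,\dots,m_n$ with sum $m$, and let $\lambda_j=m_j/m$. Given a signal and channels $P_1,\dots,P_n$, set*
$$M_j=I(P_j^m),\qquad U=I(P_1^{m_1}\cdots P_n^{m_n}).$$
*As the finite alphabet, the prior and the channels vary, the closure of the set of vectors $(M,U)$ is exactly*
$$\Big\{M\in[0,\infty)^n,\quad \underline U(M)\le U\le\sum_jM_j\Big\}.$$
*In particular $U\ge c_\lambda\sum_j\lambda_jM_j$, and $c_\lambda$ is optimal.*

*(b) Given channels $P_1,\dots,P_d$, let $\mathcal I(t)=\mathbb E\,I(P_1^{N_1}\cdots P_d^{N_d})$, where the $N_i$ are independent Poisson variables with means $t_i$. For every probability vector $\lambda$ and all $t^1,\dots,t^n\in[0,\infty)^d$,*
$$\mathcal I\Big(\sum_j\lambda_jt^j\Big)\ge c_\lambda\sum_j\lambda_j\,\mathcal I(t^j),$$
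*and $c_\lambda$ is optimal.*

For $n=m=2$, the region in (a) is
$$\tfrac12\max(M_1,M_2)+\tfrac14\min(M_1,M_2)\le U\le M_1+M_2.$$
The sharp universal form of (M) is therefore
$$I(P^2)+I(Q^2)\le\tfrac83\,I(PQ).$$
For comparison, the explicit example in [KM] has ratio about $2.20$ in place of $8/3$.

### Bernoulli channels and the block model

Let $k=2$ and $B(u,v)=(\mathrm{Ber}(u),\mathrm{Ber}(v))$. Fix rates $a,b\ge0$ with $a\ne b$. For $N>a+b$, the channel $Y_N(t_1,t_2)$ makes a Poisson$(Nt_1)$ number of observations through $B(a/N,b/N)$, and an independent Poisson$(Nt_2)$ number through $B(b/N,a/N)$. Let $\mathcal I_N(t_1,t_2)$ be its information about a fair bit, and let $\mathcal I_\infty=\lim_N\mathcal I_N$. These are the functions in [KM, Proposition 4.1].

For the model with a graph, let $\sigma_1,\dots,\sigma_N\in\{1,2\}$ be i.i.d. with any prior $w$ of full support. Given $\sigma$, a graph $\mathcal G$ contains each edge $\{i,j\}$ independently with probability $C_{\sigma_i\sigma_j}/N$. Here $C$ is any fixed symmetric matrix with nonnegative entries. Each $\sigma_i$ is also observed through its own copy of $Y_N(t_1,t_2)$, with output $y_i$. Put $\mathcal J_N(t_1,t_2)=N^{-1}I(\sigma;\mathcal G,y)$.

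**Theorem 4.** *(a) For a fair bit, the pair $B(u,v)$, $B(v,u)$ violates (M) unless $u=v$ or $u+v=1$. In those two cases equality holds.*

*(b) Let $a+b<N\le\infty$. For all $t_1\neq t_2$,*
$$\mathcal I_N(t_1,t_2)=\mathcal I_N(t_2,t_1)>\mathcal I_N\big(\tfrac{t_1+t_2}2,\tfrac{t_1+t_2}2\big).$$
*Also $(\partial_{t_1}-\partial_{t_2})^2\mathcal I_N(t,t)>0$ for every $t\ge0$.*

*(c) For all $w$ and $C$ as above, and every sufficiently large $T$,*
$$\liminf_{N\to\infty}\Big[\min\{\mathcal J_N(2T,0),\mathcal J_N(0,2T)\}-\mathcal J_N(T,T)\Big]>0.$$

Concavity would make the equal split of a budget $t_1+t_2$ optimal. By (b), it is the unique worst split, for every budget.

### The Gaussian kernel question

Given channels $P_1,\dots,P_n$, let $X_i,X_i'$ be outputs of $P_i$, all conditionally independent given $S$.

**Theorem 5.** *The matrix $(I(X_i;X_j'))_{i,j}$ is positive semidefinite for every finite family of Gaussian channels if and only if $S$ is constant or uniform on two points.*

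A counterexample for some prior can also be deduced from [Ja] by letting the noise vanish. The positive case is a form of a known fact about symmetric channels [KYMP]. The new point is the exact classification of priors.

### Sources of the methods

Hellinger transforms are classical [To]. The binary formula (5) below is a form of the spectral representation of the Jensen–Shannon divergence [FT]. The recursion in Theorem 3 follows the analysis of submodular functions in [NWF], and the constant $1-1/e$ is that of the correlation gap [ADSY]. Theorem 4(c) uses the fact that different experiments can have different optimal Chernoff parameters [Ch]; see [Ba] for its role in the demand for information.

## 2. The Mellin transform of conditional entropy

Write $p=(p_1,\dots,p_k)$ for the densities of $P$ with respect to a dominating measure $dx$. Products of vectors are taken coordinatewise.

Two channels are equivalent exactly when $\int F(p(x))\,dx$ is the same for both, for every measurable, nonnegative, 1-homogeneous $F$. Equivalence is therefore preserved by products and by restriction to a subset of the alphabet.

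If the $P_s$ are mutually absolutely continuous, the class of $P$ determines, and is determined by, the law under $P_k$ of
$$L=(L_s)_{s<k},\qquad L_s=\log(p_s/p_k).$$
For a Gaussian channel, translated so that $f(k)=0$, this is the law of
$$\big(f(s)\cdot W-|f(s)|^2/2\big)_{s<k}.\tag{1}$$
So two Gaussian channels are equivalent exactly when they have the same distances $|f(s)-f(t)|$.

Let $\varphi(x)=x\log x$. For $w\in[0,\infty)^k$, define
$$\Phi(w)=\varphi\Big(\sum_sw_s\Big)-\sum_s\varphi(w_s),\qquad H_P(w)=\int\Phi(w\,p(x))\,dx.$$
Both functions are continuous, 1-homogeneous and nondecreasing in each coordinate, and they lie between $0$ and $(\log k)\sum_sw_s$. When $w$ is a prior, $H_P(w)$ is the conditional entropy of $S$ given the output. Thus (M) says that
$$D(w):=H_{P^2}(w)+H_{Q^2}(w)-2H_{PQ}(w)\ge0.$$

Let $k\ge2$, and let $z\in\mathbb C^k$ satisfy $\sum_sz_s=1$ and $\operatorname{Re}z_s>0$. The *Hellinger transform* of $P$ is
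$$\widehat P(z)=\int\prod_sp_s(x)^{z_s}\,dx.$$
It satisfies $|\widehat P|\le1$ and $\widehat{PQ}=\widehat P\,\widehat Q$. We also define
$$\mathcal MF(z)=\int_{(0,\infty)^{k-1}}F(w_1,\dots,w_{k-1},1)\prod_{s<k}w_s^{-z_s-1}\,dw$$
and
$$\gamma(\zeta)=\int_0^\infty(1-e^{-v})v^{-\zeta-1}\,dv=\frac{\Gamma(1-\zeta)}{\zeta}\qquad(0<\operatorname{Re}\zeta<1).$$

**Lemma 6.** *Let $\widetilde H_P(w)=\sum_{A\subseteq[k]}(-1)^{|A|}H_P(w\mathbf 1_A)$. Then, with absolute convergence,*
$$\mathcal M\widetilde H_P(z)=\widehat P(z)\prod_{s=1}^k\gamma(z_s).$$

*Proof.* For $x\ge0$,
$$\varphi(x)=\int_0^\infty\big[e^{-ux}-1+x(1-e^{-u})\big]\frac{du}{u^2}.$$
Indeed, both sides are continuous, vanish at $0$ and $1$, and have second derivative $1/x$.

Since $k\ge2$, the alternating sum over $A$ annihilates constants and all expressions $\sum_{s\in A}c_s$. Hence
$$\Psi(w):=\sum_A(-1)^{|A|}\Phi(w\mathbf 1_A)=\int_0^\infty\prod_{s=1}^k(1-e^{-uw_s})\frac{du}{u^2}.$$
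Fix $p\in[0,\infty)^k$. Integrating first in $w_1,\dots,w_{k-1}$ and using $\sum_{s<k}z_s=1-z_k$, we get
$$\mathcal M[\Psi(\cdot\,p)](z)=\prod_{s<k}p_s^{z_s}\gamma(z_s)\int_0^\infty(1-e^{-up_k})u^{-1-z_k}\,du=\prod_{s=1}^kp_s^{z_s}\gamma(z_s).$$
Now put $p=p(x)$ and integrate in $x$. For real $z$ all integrands are nonnegative, so Tonelli's theorem applies. The real case gives absolute convergence for complex $z$. ∎

The following rigidity statement is the main step towards Theorem 1.

**Lemma 7.** *Let $k\ge2$ and let $G$ be Gaussian. Assume that:*

* *$P$ and $G$ have equivalent restrictions to every nonempty proper subset of $[k]$;*
* *$(P,G)$ satisfies (M) for every prior;*
* *with the infimum taken over real $z$ in the open simplex,*
$$\inf_z\ \big(\widehat P(z)-\widehat G(z)\big)^2\prod_s\gamma(z_s)=0.\tag{2}$$

*Then $P$ is equivalent to $G$.*

*Proof.* Form $D$ for the pair $(P,G)$. The first assumption gives $D(w\mathbf 1_A)=0$ for every $A\ne[k]$. Applying Lemma 6 to $P^2$, $G^2$ and $PG$, we obtain
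$$\mathcal MD(z)=(-1)^k\big(\widehat P(z)-\widehat G(z)\big)^2\prod_s\gamma(z_s).\tag{3}$$
By the second assumption and homogeneity, $D\ge0$.

On the box $[1/r,r]^{k-1}$, the weight $\prod_{s<k}w_s^{-z_s-1}$ is at least $r^{-2k}$, uniformly over real $z$ in the simplex. So (2) and (3) show that $D(\cdot,1)$ has integral zero over every such box. Hence $\mathcal MD\equiv0$, and (3) gives $\widehat P=\widehat G$.

Let $E$ be the set where all the $p_s$ are positive. Then
$$\widehat P(z)=\int_E\exp\Big(\sum_{s<k}z_sL_s\Big)dP_k.$$
A finite measure is determined by its Laplace transform on any nonempty open set where that transform is finite. So the image of $P_k|_E$ under $L$ is the law (1). It follows that $P_k(E)=1$ and $P_s(E)=\int_Ee^{L_s}dP_k=1$. Thus the $P_s$ are mutually absolutely continuous, and $P$ is equivalent to $G$. ∎

## 3. The characterization of Gaussian channels

### Proof of Theorem 1

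We first prove the last assertion, which also gives (2) ⇒ (1) in the theorem. Replace each noiseless component $g(S)$ by $Y_r=r\,e_{g(S)}+W'$, where the $e_i$ are orthonormal and $W'$ is fresh standard Gaussian noise. The resulting channels are Gaussian, so they satisfy (M) by [KM, Proposition 2.1]. For any further conditionally independent observation $Z$,
$$0\le I(S;g(S),Z)-I(S;Y_r,Z)\le H(g(S)\mid Y_r).$$
The right side tends to $0$ as $r\to\infty$, by Fano's inequality. So (M) passes to the limit.

Now assume that $(P,G)$ satisfies (M) for every Gaussian $G$ and every prior. Every restriction of $P$ inherits this property, since priors may vanish outside a subset.

**Step 1: two symbols.** Suppose $k=2$. If $\widehat P(\frac12,\frac12)=0$, then $P_1$ and $P_2$ are mutually singular.

Otherwise $\widehat P(\frac12,\frac12)\in(0,1]$. By (1), a Gaussian channel whose two means are at distance $d$ has
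$$\widehat G(z)=\exp(-d^2z_1z_2/2).\tag{4}$$
Choose $d\ge0$ so that $\widehat G(\frac12,\frac12)=\widehat P(\frac12,\frac12)$. Restrictions to a single symbol are always equivalent, so Lemma 7 shows that $P$ is equivalent to $G$.

**Step 2: reduction.** For general $k$, Step 1 shows that any two of the $P_s$ are either mutually singular or mutually absolutely continuous. Let $g(s)$ be the class of $s$ under mutual absolute continuity. Different classes live on disjoint sets of outputs, so the output determines $g(S)$. It therefore suffices to show that the restriction of $P$ to each class is equivalent to a Gaussian channel.

We may thus assume that all the $P_s$ are mutually absolutely continuous, and argue by induction on $k$. Let $k\ge3$, and assume that every proper restriction of $P$ is equivalent to a Gaussian channel. Let $d_{st}$ be the distance associated with the restriction to $\{s,t\}$.

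**Step 3: the distances $d_{st}$ are Euclidean.** For $k=3$ it suffices to prove the triangle inequality. We use the argument for group privacy in [DRS]. Let $\mathsf N$ be the standard normal distribution function. By (1) and the Neyman–Pearson lemma, every event $E$ satisfies
$$P_s(E)\le\mathsf N(x)\ \Longrightarrow\ P_t(E)\le\mathsf N(x+d_{st}).$$
If $d_{13}>0$, a likelihood-ratio test gives an event $E$ with $P_1(E)=\mathsf N(0)$ and $P_3(E)=\mathsf N(d_{13})$. Applying the implication twice gives $d_{13}\le d_{12}+d_{23}$. The other two inequalities follow by symmetry.

For $k\ge4$, put $L_k=0$. Each restriction to $\{s,t,k\}$ is proper, so (1) gives $\operatorname{Var}_{P_k}(L_s-L_t)=d_{st}^2$. The centered variables $L_s$, viewed as points of $L^2(P_k)$, therefore realize the distances $d_{st}$.

In both cases there is a Gaussian channel $G$ with distances $d_{st}$. Distances determine a Gaussian channel up to equivalence, so all proper restrictions of $P$ and $G$ are equivalent.

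**Step 4: verification of (2).** Each $L_s$ is normal under $P_k$. By Hölder's inequality, $u\mapsto\int e^{u\cdot L}dP_k$ is finite on all of $\mathbb R^{k-1}$, and hence smooth. The same holds for $G$. The two functions agree when $u_1=0$, because the restrictions to $\{2,\dots,k\}$ are equivalent.

Take
$$z=\Big(\varepsilon,\frac{1-\varepsilon}{k-1},\dots,\frac{1-\varepsilon}{k-1}\Big),\qquad\varepsilon\downarrow0.$$
Then $\widehat P(z)-\widehat G(z)=O(\varepsilon)$. Since $k\ge3$, the last $k-1$ coordinates stay away from $0$ and $1$, so $\prod_s\gamma(z_s)=O(1/\varepsilon)$. The expression in (2) is therefore $O(\varepsilon)$. Lemma 7 shows that $P$ is equivalent to $G$, which completes the induction. ∎

### Proof of Corollary 2

If $\nu$ is Gaussian, (M) is [KM, Proposition 2.1]. Conversely, suppose that (M) holds for all channels with noise $\nu$.

**Step 1: Gaussian channels are limits of channels with noise $\nu$.** Let $J=4\int((\sqrt\nu)')^2\in(0,\infty)$. We use local asymptotic normality of location families [LR, §12.2]. It states that, for i.i.d. $\xi_i$ with density $\nu$, there are statistics $Z_n$ converging in law to $N(0,1)$ such that, for each fixed $h$,
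$$\sum_{i\le n}\log\frac{\nu(\xi_i-h/\sqrt{nJ})}{\nu(\xi_i)}=hZ_n-\frac{h^2}2+o_{\mathbb P}(1).$$

Let $G$ be the Gaussian channel defined by $f:[k]\to\mathbb R^d$. Let $Q_n$ observe $f(S)/\sqrt{nJ}$ a total of $n$ times with noise $\nu$. Let $\Lambda_{n,s}$ be the density of the absolutely continuous part of $(Q_n)_s$ with respect to $\nu^{\otimes nd}$. Under $\nu^{\otimes nd}$, the vector $\Lambda_n$ converges in law to
$$\Lambda=\big(e^{f(s)\cdot W-|f(s)|^2/2}\big)_s.$$
Since $\mathbb E\Lambda_{n,s}\le1=\mathbb E\Lambda_s$, Fatou's lemma gives $\mathbb E\Lambda_{n,s}\to1$. So the $\Lambda_{n,s}$ are uniformly integrable, and the masses of the singular parts tend to $0$.

For any channel $P$, the function $H_P$ is continuous with linear growth. Hence
$$H_{PQ_n}(w)=\mathbb EH_P(w\Lambda_n)+o(1)\longrightarrow\mathbb EH_P(w\Lambda)=H_{PG}(w).$$
The same argument with $(f,f)$ in place of $f$, and $P$ trivial, gives $H_{Q_n^2}\to H_{G^2}$. Thus every channel with noise $\nu$ satisfies condition 1 of Theorem 1.

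**Step 2: identification of $\nu$.** Since $\nu$ is continuous, there is $\tau_0>0$ such that for $0<\tau<\tau_0$ no two of the densities $\nu(\cdot-\tau)$, $\nu(\cdot+\tau)$, $\nu$ are mutually singular. By Theorem 1, they form a channel equivalent to a Gaussian one, with means $v_+,v_-,0$. Translation invariance and (4) give $|v_+|=|v_-|$. Distinct translates of $\nu$ are different, so $v_+\ne v_-$.

Let $L_\pm(x)=\log\nu(x\mp\tau)-\log\nu(x)$. The map $x\mapsto(L_+(x),L_-(x))$ is locally absolutely continuous on the open set where the three densities are positive, and this set has full $\nu$-measure. Its image is a countable union of rectifiable curves, so it has zero area. The Gaussian vector $(L_+,L_-)$ is therefore degenerate. Hence $v_+$ and $v_-$ are linearly dependent, and so $v_-=-v_+$.

By (1) and continuity,
$$\nu(x-\tau)\,\nu(x+\tau)=e^{-|v_+|^2}\nu(x)^2\qquad\text{whenever }\nu(x)>0.$$
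This holds for every $\tau<\tau_0$, so $\nu>0$ everywhere. It also shows that the second difference of $\log\nu$ with step $\tau$ does not depend on $x$. Dividing by $\tau^2$ and letting $\tau\to0$, we see that the distributional second derivative of $\log\nu$ is constant. So $\nu$ is Gaussian. ∎

## 4. Sharp bounds: proof of Theorem 3

In this section, subscripts index channels rather than input symbols.

**The inequalities.** Information is subadditive over conditionally independent observations, so $U\le\sum_jI(P_j^{m_j})\le\sum_jM_j$.

For any channels $P,Q$, the sequence $r\mapsto I(QP^r)$ is concave. Indeed, let $Y$ be an output of $Q$ and let $X_1,X_2,\dots$ be outputs of $P$. The increments of the sequence are
$$I(S;X_{r+1}\mid Y,X_1,\dots,X_r)=I(P)-I(X_{r+1};Y,X_1,\dots,X_r),$$
and these are nonincreasing in $r$.

Relabel so that $M_1\le\dots\le M_n$. Put $u_j=I(P_1^{m_1}\cdots P_j^{m_j})$ and $u_0=0$. By concavity,
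$$u_j\ge(1-\lambda_j)u_{j-1}+\lambda_jI(P_1^{m_1}\cdots P_{j-1}^{m_{j-1}}P_j^m)\ge(1-\lambda_j)u_{j-1}+\lambda_jM_j.$$
Iterating gives
$$U\ge\sum_j\lambda_jb_jM_j=\underline U(M),\qquad b_j=\prod_{i>j}(1-\lambda_i).$$
Both $b_j$ and $M_j$ are nondecreasing in $j$, and $\sum_j\lambda_jb_j=c_\lambda$. Chebyshev's sum inequality gives $\underline U(M)\ge c_\lambda\sum_j\lambda_jM_j$, with equality when all the $M_j$ are equal.

**The closure $\mathcal K$ of the attainable set is a convex cone.** Observing independent signals in parallel adds their vectors $(M,U)$.

For scaling, let $x$ be attainable and $c>0$. For a large integer $r$, take a system attaining $rx$. With probability $1-c/r$, replace its signal by a new symbol, which every channel reports by a new output symbol. Each coordinate $rx_i$ becomes $cx_i+\Phi(c/r,1-c/r)$. Letting $r\to\infty$ gives $cx\in\mathcal K$.

**Extremal examples.** Fix a nonempty $A\subseteq[n]$ and a prime $q$. Let $S$ be a uniformly random multilinear form over $\mathbb F_q$, with one argument in $\mathbb F_q^m$ for each $j\in A$. The space of such forms has dimension $m^{|A|}$.

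For $j\in A$, the channel $P_j$ draws a uniform vector $v\in\mathbb F_q^m$. It outputs $v$ together with the form obtained from $S$ by fixing the $j$-th argument to be $v$. For $j\notin A$, the channel $P_j$ is trivial.

Use each $P_j$ exactly $r_j$ times, and let $V_j$ be the span of the vectors it draws. The vectors are independent of $S$. Given them, the observation is a linear function of $S$. Its kernel consists of the multilinear forms on the quotients $\mathbb F_q^m/V_j$, so it has dimension $\prod_{j\in A}(m-\dim V_j)$. As $q\to\infty$, we have $\dim V_j=\min(r_j,m)$ with probability tending to one. Therefore
$$\frac{I(P_1^{r_1}\cdots P_n^{r_n})}{m^{|A|}\log q}=1-\mathbb E\prod_{j\in A}\Big(1-\frac{\dim V_j}m\Big)\longrightarrow1-\prod_{j\in A}\Big(1-\frac{r_j}m\Big)_+.\tag{$*$}$$
Since $\mathcal K$ is a closed cone, it contains $(\mathbf 1_A,\mathbb P(R\cap A\ne\emptyset))$.

Given $M\in[0,\infty)^n$, integrate this vector over the level sets $A=\{j:M_j>x\}$, $x>0$. This is a finite nonnegative combination, and it shows that $(M,\underline U(M))\in\mathcal K$.

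Taking $P_j$ noiseless and the other channels trivial shows that $(\mathbf 1_{\{j\}},1)\in\mathcal K$. Hence $(M,\sum_jM_j)\in\mathcal K$. Convexity gives all intermediate values of $U$, which proves (a).

**Proof of (b).** Let $\Pi_t$ be the channel that reports the Poisson counts and the corresponding observations. Independent Poisson variables add, so the information of a product of such channels is $\mathcal I$ evaluated at the sum of their parameters. For rational $\lambda_j=m_j/m$, discard any zero weights and apply (a) to the channels $\Pi_{t^j/m}$. The general case follows by continuity of $\mathcal I$.

For optimality, use the multilinear example with $A=[n]$ and $t^j=m\mathbf 1_{\{j\}}$. By $(*)$ and bounded convergence, as $q\to\infty$,
$$\frac{\mathcal I(t)}{m^n\log q}\longrightarrow1-\prod_j\mathbb E(1-N_j/m)_+.$$
Now let $m\to\infty$. By the law of large numbers, the right side tends to $1$ at each $t=t^j$, and to $c_\lambda$ at $t=m\lambda$. ∎

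**Example.** For $n=m=2$, the signal is a uniform $2\times2$ matrix over $\mathbb F_q$. One channel reveals a random combination of its rows, and the other a random combination of its columns. The computation above gives
$$I(X_1;X_1')=I(X_2;X_2')=O\Big(\frac{\log q}q\Big),\qquad I(X_1;X_2)=(1-q^{-2})^2\log q.$$
In [KM], (M) is rewritten as $2I(X_1;X_2)\le I(X_1;X_1')+I(X_2;X_2')$. Here the left side tends to infinity while the right side tends to zero.

## 5. Binary signals

Let $k=2$, so that $\widetilde H_P=H_P$. Write $\widehat P(\zeta)$ for $\widehat P(\zeta,1-\zeta)$, and set
$$\chi_P(\omega)=\widehat P(\tfrac12+i\omega),\qquad\rho(\omega)=\frac1{(1+4\omega^2)\cosh\pi\omega}.$$
The reflection formula for $\Gamma$ gives $\gamma(\frac12+i\omega)\gamma(\frac12-i\omega)=4\pi\rho(\omega)$. By Lemma 6, the continuous integrable function $x\mapsto e^{-x/2}H_P(e^x,1)$ has Fourier transform $4\pi\rho\chi_P$, which is integrable. Fourier inversion and homogeneity give, for $w_1,w_2>0$,
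$$H_P(w)=2\sqrt{w_1w_2}\int_{\mathbb R}e^{i\ell\omega}\chi_P(\omega)\rho(\omega)\,d\omega,\qquad\ell=\log\frac{w_1}{w_2}.\tag{5}$$
In particular,
$$D(\tfrac12,\tfrac12)=\int(\chi_P-\chi_Q)^2\rho\,d\omega.\tag{6}$$

For a fair bit, (M) therefore holds whenever $\chi_P$ and $\chi_Q$ are real. An example is a binary symmetric channel paired with any Gaussian channel. So Theorem 1 would be false if the prior were fixed.

### Proof of Theorem 4(a)

Let $\chi=\chi_{B(u,v)}$. Then $\chi_{B(v,u)}=\overline\chi$, so (6) gives
$$D(\tfrac12,\tfrac12)=-4\int(\operatorname{Im}\chi)^2\rho\,d\omega.$$
Here
$$\operatorname{Im}\chi(\omega)=\sqrt{uv}\,\sin\Big(\omega\log\frac uv\Big)+\sqrt{(1-u)(1-v)}\,\sin\Big(\omega\log\frac{1-u}{1-v}\Big),$$
where a term with zero amplitude is omitted. This vanishes identically if $u=v$ or $u+v=1$.

Conversely, if $u\neq v$, the frequencies are nonzero. The sum can then vanish identically only if the two amplitudes are equal, which means $u+v=1$. ∎

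### Proof of Theorem 4(b)

Making a Poisson$(\tau)$ number of observations through $P$ gives a channel with Hellinger transform $\exp(-\tau(1-\widehat P))$. So $Y_N(t_1,t_2)$ has transform
$$\exp\big(-t_1\kappa_N(\zeta)-t_2\kappa_N(1-\zeta)\big),\tag{7}$$
where
$$\kappa_N(\zeta)=N-a^\zeta b^{1-\zeta}-(N-a)^\zeta(N-b)^{1-\zeta}.$$
As $N\to\infty$, this converges to
$$\kappa_\infty(\zeta)=\zeta a+(1-\zeta)b-a^\zeta b^{1-\zeta}.$$
For $N=\infty$, (7) is the transform of the channel $Y_\infty(t_1,t_2)$ that outputs two independent Poisson counts, with means $(at_1,bt_2)$ if $S=1$ and $(bt_1,at_2)$ if $S=2$. By (5) and dominated convergence, $H_{Y_N}(w)\to H_{Y_\infty}(w)$.

Write $\kappa_N(\frac12+i\omega)=\alpha_N(\omega)+i\beta_N(\omega)$. For each $N\le\infty$, these functions are continuous and $O(1+|\omega|)$, and $\alpha_N\ge0$. By (5),
$$\mathcal I_N(t_1,t_2)=\log2-\int e^{-(t_1+t_2)\alpha_N}\cos\big((t_1-t_2)\beta_N\big)\rho\,d\omega.\tag{8}$$

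The function $\beta_N$ vanishes at $0$ but is not identically zero. For finite $N>a+b$ this follows from the proof of (a). For $N=\infty$ it follows from $\beta_\infty(\omega)=(a-b)\omega+O(1)$.

So when $t_1\ne t_2$, the cosine in (8) is less than $1$ on a nonempty open set. This proves the first claim. Differentiating under the integral sign gives the second:
$$(\partial_{t_1}-\partial_{t_2})^2\mathcal I_N(t,t)=4\int\beta_N^2\,e^{-2t\alpha_N}\rho\,d\omega>0.\qquad∎$$

As a check, for $N=\infty$, $t=0$ and $b=0$, the last expression equals $a^2(1-\log2)$. This agrees with the computation in [KM].

### Proof of Theorem 4(c)

Put $h_N(t_1,t_2)=H_{Y_N(t_1,t_2)}(w)$. Let $K$ be the largest entry of $C$, and let $\eta_N=(1-K/N)^{N-1}$ for $N>K$. We claim that
$$\eta_Nh_N\le N^{-1}H(\sigma\mid\mathcal G,y)\le h_N.\tag{9}$$
The upper bound follows by discarding $\mathcal G$.

For the lower bound, the chain rule gives
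$$H(\sigma\mid\mathcal G,y)\ge\sum_iH\big(\sigma_i\mid(\sigma_j)_{j\ne i},\mathcal G,y\big).$$
Given the other labels, $\sigma_i$ has prior $w$, and the only data that depend on it are $y_i$ and the edges at $i$. The outcome "no edge at $i$" has likelihoods $\epsilon_1,\epsilon_2\ge\eta_N$ under the two values of $\sigma_i$. Its contribution to the conditional entropy is $H_{Y_N}(w_1\epsilon_1,w_2\epsilon_2)$. By monotonicity and homogeneity, this is at least $\eta_Nh_N$. All other contributions are nonnegative, so (9) holds.

By (9), the lower limit in the theorem is at least
$$e^{-K}h_\infty(T,T)-\max\{h_\infty(2T,0),h_\infty(0,2T)\}.\tag{10}$$
We compare the exponential decay rates of these terms.

If $ab=0$, then $\kappa_\infty'(\frac12)=a-b$. Otherwise $\kappa_\infty'(\frac12)=2\sqrt{ab}\,(\sinh x-x)$, with $x=\frac12\log(a/b)$. In both cases the derivative is nonzero. So there are $\theta\in(0,1)$ and $\delta>0$ with
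$$\kappa_\infty(\theta)=\kappa_\infty(\tfrac12)+2\delta.$$

For each $\zeta\in(0,1)$, the ratio $\Phi(v_1,v_2)/(v_1^\zeta v_2^{1-\zeta})$ is bounded. Hence $H_P(w)\le\mathrm{const}(\zeta)\,\widehat P(\zeta)$ for every channel $P$. Using (7) with $\zeta=\theta$ and with $\zeta=1-\theta$, we get
$$\max\{h_\infty(2T,0),h_\infty(0,2T)\}=O\big(e^{-2T(\kappa_\infty(1/2)+2\delta)}\big).$$

On the other hand, $\alpha_\infty$ is continuous and $\alpha_\infty(0)=\kappa_\infty(\frac12)$. By monotonicity in $w$ and (8), there is $c>0$, independent of $T$, such that
$$h_\infty(T,T)\ge2\min(w_1,w_2)\int e^{-2T\alpha_\infty}\rho\,d\omega\ge c\,e^{-2T(\kappa_\infty(1/2)+\delta)}.$$
So (10) is positive for all large $T$. ∎

### Proof of Theorem 5

The constant case is trivial. Suppose next that $S$ takes two values. By conditional independence,
$$I(X_i;X_j')=I(P_i)+I(P_j)-I(P_iP_j)=\Phi(w)-H_{P_i}(w)-H_{P_j}(w)+H_{P_iP_j}(w).$$
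Here $\Phi$ is the function $H$ of the trivial channel, for which $\chi=1$.

Let $P_i$ be Gaussian, with squared distance $t_i$ between its two means. By (4), $\chi_{P_i}(\omega)=x(\omega)^{t_i}$, where $x(\omega)=e^{-(1+4\omega^2)/8}$. So for real $c_i$, (5) gives
$$\sum_{i,j}c_ic_jI(X_i;X_j')=2\sqrt{w_1w_2}\int\cos(\ell\omega)\Big(\sum_ic_i\big(1-x(\omega)^{t_i}\big)\Big)^2\rho(\omega)\,d\omega.\tag{11}$$
For a fair bit, $\ell=0$ and this is nonnegative.

Suppose $\ell\ne0$, and take $t_i=i$. As $n$ and the $c_i$ vary, $\sum_ic_i(1-x^i)$ ranges over all polynomials divisible by $1-x$. By the Weierstrass theorem, these are dense in $C[0,e^{-1/8}]$.

The map $x(\omega)$ is strictly decreasing in $|\omega|$. So there is a nonzero $F\in C[0,e^{-1/8}]$ such that $F(x(\omega))$ is supported where $\cos(\ell\omega)<0$. A sufficiently good uniform approximation of $F$ makes (11) negative.

Finally, if $S$ takes at least three values, some symbol $s$ has $0<w_s<\frac12$. Apply the previous case to Gaussian channels that depend on $S$ only through $\mathbf 1_{\{S=s\}}$. ∎
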